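\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\suc}{suc}
\newcommand{\cone}[2]{#1^{\langle #2\rangle}}
\newcommand{\cc}{\mathbf{c}}

\begin{document}

\title{Specializing Aronszajn trees by creatures and compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by compactness, of the theorem of Mildenberger and
Shelah that every Aronszajn tree is specialized by a proper forcing whose
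conditions are countable trees of creatures.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Our aim is a simple proof of the following theorem of Mildenberger and Shelah
\cite{MS}. Every Aronszajn tree $T$ is specialized by a proper forcing whose
conditions are finitely branching trees of finite partial specializations,
with the branching given by normed creatures. Moreover, the forcing has
continuous reading of names, so it satisfies Axiom~A and is
$\omega^\omega$-bounding, and the creatures can be required to have bigness
and halving. The formal statement is Theorem~\ref{main}.

The general theory of creatures is due to Ros{\l}anowski and Shelah \cite{RS}.
The construction of \cite{MS} was taken up again in \cite{Mi} and \cite{MS2}.
Mildenberger \cite{Mi} simplifies it by removing the growth restrictions and
the coordinate used for halving, and proves a Ramsey property (Lemma~3.3
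there) and then continuous reading of names (Theorem~3.4 there). The forcings
of \cite{MS2} have halving and strong Axiom~A. We describe these two papers
from their introductions; our detailed comparisons are with the arXiv version
of \cite{MS}.

As in \cite{MS}, a creature has high norm if it can keep any few colours off
any few chains of $T$. We call such a prohibition an obstacle. The proof
rests on two observations. First, an obstacle is \emph{countable}. We can
therefore enlarge the domain of a condition until it covers the obstacle, and
delete the nodes that run into it. After that no extension can run into it,
so we can enter any dense set while avoiding it. Second, the obstacles of a
given size form a \emph{compact} space. So finitely many of the conditions
just found suffice to avoid them all, and their roots form a creature of high
norm. Thus a name is decided by rebuilding the condition above one level.

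This replaces the proof of \cite[Claim~3.8]{MS}, which uses bigness,
homogeneous subtrees, halving, a fusion along a chain of elementary submodels,
isomorphism types, and the lemma on uncountable families of finite subsets of
an Aronszajn tree. We need none of these, and no Ramsey property. Bigness and
halving are added at the end, only because they are among the properties
obtained in \cite{MS}.

The theorem asserts the existence of a forcing, and ours is a variant of the
one in \cite{MS}; we do not claim that the two are equivalent. Following
\cite{Mi} we impose no growth restrictions. All our conditions are smooth.
Most importantly, we omit clause~(f) of the order in
\cite[Definition~2.2]{MS}, so that a stronger condition may colour a point
earlier than the weaker one did.

The idea of the norm, the shape of the conditions, and the operations of
thinning, gluing and filling come from \cite{MS}. Entering a dense set while
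respecting finitely many branches is also the central step in Shelah's
specialization without new reals (\cite[Chapter~V]{Sh}, see also \cite{Sw}).
The compactness of the space of chains is familiar from the theory of adequate
families and Corson compacta (see \cite{LS}), and our use of it is akin to the
ultrafilter proof of the theorem of Baumgartner, Malitz and Reinhardt
\cite{BMR}. No result of these works is assumed below.

\section{Creatures and obstacles}

This section introduces the creatures and their norm, and proves the
compactness property that will produce creatures of high norm.

\begin{hypothesis}\label{hyp}
$T=(\omega_1,<_T)$ is a tree without uncountable chains, and $x<_Ty$ implies
$x<y$.
\end{hypothesis}

Any Aronszajn tree takes this form when it is enumerated level by level.

\begin{definition}
Let $\spec$ be the set of finite partial functions $\eta$ from $\omega_1$ to
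$\omega$ such that $\eta(x)\neq\eta(y)$ whenever $x<_Ty$ are in $\dom(\eta)$.
We call the values \emph{colours} and regard $\eta$ as a subset of
$\omega_1\times\omega$. Two functions are \emph{contradictory} if they take
different values at some common point of their domains.
\end{definition}

\begin{definition}\label{creature}
Let $n<\omega$ and $\eta\in\spec$.
\begin{enumerate}
\item An \emph{$n$-obstacle} is a set $\bigcup_{j<n}(C_j\times\{i_j\})$, where
each $C_j$ is a possibly empty chain of $T$ and $i_j<\omega$.
\item A set $S\subseteq\spec$ of extensions of $\eta$ is \emph{$n$-large over
$\eta$} if for every $n$-obstacle $O$ there is $\nu\in S$ with
$(\nu\setminus\eta)\cap O=\emptyset$.
\item A \emph{creature} is a pair $\cc=(\eta,S)$, where $S\subseteq\spec$ is a
finite non-empty set of pairwise contradictory proper extensions of $\eta$.
Its \emph{norm} $\nor(\cc)$ is the largest $n$ such that $S$ is $n$-large over
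$\eta$.
\end{enumerate}
\end{definition}

\begin{remark}
The norm exists: $S$ is $0$-large, and choosing one pair from each
$\nu\setminus\eta$ shows that it is not $|S|$-large. Clause~$(\alpha)$ of
\cite[Definition~1.7]{MS} forbids $n$ colours on the union of $n$ branches.
Such a prohibition is an $n^2$-obstacle, and each $n$-obstacle is contained in
one of them. So the two ways of counting tend to infinity together.
\end{remark}

\begin{claim}[Compactness]\label{compact}
If $S$ is $n$-large over $\eta$, then so is some finite subset of $S$.
\end{claim}

\begin{proof}
Give $\mathcal P(\omega_1\times\omega)$ the compact product topology of
$2^{\omega_1\times\omega}$. A set is a $1$-obstacle iff all its two-element
subsets are, so the $1$-obstacles form a closed set. The union of $n$ sets
depends continuously on them, so the set of $n$-obstacles is compact. By
assumption it is covered by the sets
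$\{O:(\nu\setminus\eta)\cap O=\emptyset\}$, $\nu\in S$, which are open because
each $\nu$ is finite. Take a finite subcover.
\end{proof}

\section{Forcing with trees of creatures}

We now define the forcing, show how to thin out and to glue conditions, and
deduce that the generic function is total. Stronger conditions are larger, and
``almost all'' means ``all but finitely many''.

If $p\subseteq\spec$ is a rooted tree under inclusion, we write $\rt(p)$ for
its root, $p^{[m]}$ for its $m$-th level, and $\suc_p(\eta)$ for the set of
immediate successors of $\eta$. The \emph{cone} at $\eta\in p$ is
$\cone{p}{\eta}=\{\nu\in p:\eta\subseteq\nu\}$.

\begin{definition}\label{Q}
A condition in $Q$ is a set $p\subseteq\spec$ such that:
\begin{enumerate}
\item[(i)] $(p,\subset)$ is a rooted tree of height $\omega$, and
$\cc_{p,\eta}=(\eta,\suc_p(\eta))$ is a creature for every $\eta\in p$.
\item[(ii)] The set $\alpha(p)=\bigcup_{\eta\in p}\dom(\eta)$ is a countable
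ordinal, and each $x<\alpha(p)$ lies in $\dom(\eta)$ for almost all
$\eta\in p$.
\item[(iii)] For each $n$, almost all $\eta\in p$ satisfy
$\nor(\cc_{p,\eta})\geq n$.
\end{enumerate}
We let $p\leq q$ iff, for every $m$, each member of $q^{[m]}$ extends a member
of $p^{[m]}$. We call $\nor(\cc_{p,\eta})$ the norm of $\eta$ in $p$, and
write $\|p\|$ for the least norm of a node of $p$.
\end{definition}

The levels of a condition are finite, and distinct nodes on one level are
contradictory. Along each branch of $p$ the norms tend to infinity and the
nodes add up to a specialization of $T\restriction\alpha(p)$. To see that
$Q\neq\emptyset$, take pairwise disjoint sets $J_x\subseteq\omega$ with
$|J_x|=x+1$ for $x<\omega$. Then $\bigcup_{m<\omega}\prod_{x<m}J_x$ is a
condition whose nodes on level $m$ have norm $m$.

\begin{definition}\label{leqn}
We let $p\leq_nq$ iff $p\leq q$ and
\begin{enumerate}
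\item[(a)] $p^{[m]}=q^{[m]}$ for all $m\leq n$;
\item[(b)] for all $m$, if $\eta\in q^{[m]}$ and $\nor(\cc_{q,\eta})<n$, then
$\eta\in p^{[m]}$ and $\cc_{p,\eta}=\cc_{q,\eta}$.
\end{enumerate}
\end{definition}

These relations are partial orders, and $p\leq_{n+1}q$ implies $p\leq_nq$. If
$p\leq_nq$ and $\|p\|\geq n$, then $\|q\|\geq n$.

\begin{fact}\label{basic}
Let $p\leq q$ be conditions.
\begin{enumerate}
\item If $\eta\in p$, then $p\leq\cone{p}{\eta}\in Q$ and
$\alpha(\cone{p}{\eta})=\alpha(p)$.
\item If $\rho\in q^{[\ell]}$ extends $\eta\in p^{[\ell]}$, then
$\cone{p}{\eta}\leq\cone{q}{\rho}$. Hence
$\{\cone{p}{\eta}:\eta\in p^{[\ell]}\}$ is predense above $p$.
\item If $\rho\in q$, then $\rho\restriction\alpha(p)$ is contained in a node
of $p$.
\end{enumerate}
\end{fact}

\begin{proof}
(1) A node on level $m$ of the cone lies on a level $\geq m$ of $p$.

(2) A node of $q^{[\ell+m]}$ above $\rho$ extends some $\nu\in p^{[\ell+m]}$.
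It also extends $\eta$, so the node of $p^{[\ell]}$ below $\nu$ does not
contradict $\eta$, and hence equals $\eta$.

(3) Take $m$ at least the level of $\rho$ and so large that all nodes of
$p^{[m]}$ are defined on $\dom(\rho)\cap\alpha(p)$. Extend $\rho$ to
$\rho'\in q^{[m]}$. The node of $p^{[m]}$ contained in $\rho'$ is as required.
\end{proof}

\begin{lemma}[Fusion]\label{fusion}
If $p_k\leq_kp_{k+1}$ for all $k\geq n$, then there is $q\in Q$ such that
$p_k\leq_kq$ for all $k\geq n$, and $\alpha(q)=\sup_k\alpha(p_k)$.
\end{lemma}

\begin{proof}
Let $q$ be the tree whose $m$-th level is the eventual value of $p_j^{[m]}$.
It satisfies \ref{Q}(i). We have $p_k\leq_kp_j$ for all $j\geq k$, and each
requirement in $p_k\leq_kq$ concerns at most two levels of $q$ at a time. So
these requirements hold. In particular, the nodes of $q$ of norm $<k$ are
among the finitely many such nodes of $p_k$, which gives (iii). If
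$x<\alpha(p_k)$, then for some $m$ all nodes of $p_k^{[m]}$ are defined at
$x$, and hence so are all nodes of $q^{[m]}$. This gives (ii) and the value of
$\alpha(q)$.
\end{proof}

\begin{claim}[Thinning]\label{thin}
Let $p\in Q$, $\|p\|\geq k$, and let $O$ be a $k$-obstacle. Then
\[
p-O=\{\eta\in p:(\eta\setminus\rt(p))\cap O=\emptyset\}
\]
is a condition above $p$ with the same root and the same $\alpha$, and the
norm of each remaining node drops by at most $k$.
\end{claim}

\begin{proof}
The set $p-O$ is downward closed in $p$ and contains the root. Let
$\eta\in p-O$ have norm $m$ in $p$, and let $O'$ be an $(m-k)$-obstacle. As
$O\cup O'$ is an $m$-obstacle, there is $\nu\in\suc_p(\eta)$ such that
$\nu\setminus\eta$ misses both $O$ and $O'$, and this $\nu$ lies in $p-O$. So
the remaining successors of $\eta$ form an $(m-k)$-large, in particular
non-empty, set. All assertions follow.
\end{proof}

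The next claim attaches finitely many conditions to each node on one level of
$p$. To make their roots contradictory we colour one new point. For this
reason the same claim will serve both to enlarge domains and to decide names.

\begin{claim}[Gluing]\label{glue}
Let $p\in Q$, $n\leq\ell<\omega$ and $\alpha<\omega_1$. Assume that for every
$\eta\in p^{[\ell]}$ we have a finite set $F_\eta\subseteq Q$ such that
\begin{enumerate}
\item[(a)] each $r\in F_\eta$ satisfies $\|r\|>n$ and $r\geq\cone{p}{\nu}$ for
some $\nu\in\suc_p(\eta)$;
\item[(b)] $\{\rt(r):r\in F_\eta\}$ is $n$-large over $\eta$;
\item[(c)] $\alpha(r)=\alpha$ for each $r\in F_\eta$.
\end{enumerate}
Then there is $q\geq_np$ with $\alpha(q)=\alpha+1$ such that each
$\cone{q}{\rho}$, $\rho\in q^{[\ell+1]}$, is above a member of some $F_\eta$.
\end{claim}

\begin{proof}
For $r\in\bigcup_\eta F_\eta$ choose pairwise disjoint sets $I_r$ of $n+1$
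colours, with $I_r$ disjoint from the range of $\rt(r)$. For $i\in I_r$ let
$O_i$ be the $1$-obstacle $\{x:x<_T\alpha\}\times\{i\}$, and put
\[
r_i=\{\sigma\cup\{(\alpha,i)\}:\sigma\in r-O_i\}.
\]
By Hypothesis~\ref{hyp}, a point $x<\alpha$ is comparable with $\alpha$ in $T$
only if $x<_T\alpha$, and no $\sigma\in r-O_i$ gives such a point the colour
$i$. So $r_i\subseteq\spec$. Adding the same new pair to all nodes changes no
norm. By Claim~\ref{thin}, therefore, $r_i$ is a condition above $r$ with
$\|r_i\|\geq n$ and $\alpha(r_i)=\alpha+1$.

Let $q$ be the union of the levels $\leq\ell$ of $p$ and all the $r_i$. The
successors of $\eta\in p^{[\ell]}$ in $q$ are the functions
\[
\rt(r)\cup\{(\alpha,i)\},\qquad r\in F_\eta,\ i\in I_r.
\]
They contradict each other at $\alpha$. They form an $n$-large set over
$\eta$: given an $n$-obstacle $O$, use (b) to choose $r$ with
$(\rt(r)\setminus\eta)\cap O=\emptyset$, and then choose a colour $i\in I_r$
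that does not occur in $O$. As there are only finitely many $r_i$, it follows
that $q$ is a condition with $\alpha(q)=\alpha+1$. Its cones on level $\ell+1$
are the $r_i$.

A node of $q^{[\ell+1+m]}$ extends a node of some $r^{[m]}$, and hence by (a)
a node of $p^{[\ell+1+m]}$. So $p\leq q$. Finally, $q$ agrees with $p$ up to
level $\ell$ and has norms $\geq n$ from level $\ell$ on, so $p\leq_nq$.
\end{proof}

\begin{lemma}[Filling]\label{fill}
If $p\in Q$, $n<\omega$ and $\alpha(p)\leq\beta<\omega_1$, then there is
$q\geq_np$ with $\alpha(q)=\beta$.
\end{lemma}

\begin{proof}
We use induction on $\beta$, for all $p$ and $n$ at once, and may assume
$\alpha(p)<\beta$.

Let $\beta=\alpha+1$. By the induction hypothesis we may assume
$\alpha(p)=\alpha$. Choose $\ell\geq n$ such that all nodes of $p$ from level
$\ell$ on have norm $>n$, and apply Claim~\ref{glue} to
$F_\eta=\{\cone{p}{\nu}:\nu\in\suc_p(\eta)\}$.

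If $\beta$ is a limit, let $\alpha(p)=\beta_n<\beta_{n+1}<\cdots$ converge to
$\beta$. Starting from $p_n=p$, choose $p_{k+1}\geq_kp_k$ with
$\alpha(p_{k+1})=\beta_{k+1}$, and apply Lemma~\ref{fusion}.
\end{proof}

\begin{conclusion}\label{special}
If $G\subseteq Q$ is generic, then $\bigcup_{p\in G}\rt(p)$ is a function from
$T$ to $\omega$ that is injective on chains.
\end{conclusion}

\begin{proof}
Since $p\leq q$ implies $\rt(p)\subseteq\rt(q)$, these roots form a directed
subset of $\spec$. Given $x<\omega_1$ and $p\in Q$, take $q\geq p$ with
$\alpha(q)>x$ and pass to the cone at a node that is defined at $x$. So the
conditions whose root is defined at $x$ are dense.
\end{proof}

\section{Decisions on a single level}

We prove continuous reading of names by treating one obstacle at a time and
then applying compactness. The first claim is the only place where we use that
the chains of $T$ are countable.

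\begin{claim}\label{one}
Let $D\subseteq Q$ be dense open, let $s\in Q$ with $\|s\|\geq n$, and let $O$
be an $n$-obstacle. Then there is $r\in D$ such that
\begin{enumerate}
\item[(a)] $\|r\|>n$ and $r\geq\cone{s}{\nu}$ for some $\nu\in s^{[1]}$;
\item[(b)] $(\rt(r)\setminus\rt(s))\cap O=\emptyset$.
\end{enumerate}
\end{claim}

\begin{proof}
As $O$ is countable, Lemma~\ref{fill} gives $s'\geq_ns$ with
$O\subseteq\alpha(s')\times\omega$. Then $\|s'\|\geq n$, so $s'-O$ is a
condition with root $\rt(s)$. Choose $t\in D$ above $s'-O$, and a node
$\rho\neq\rt(t)$ of $t$ so high that $r=\cone{t}{\rho}$ has $\|r\|>n$. Since
$D$ is open, $r\in D$. Fact~\ref{basic}(2), applied to $s\leq t$ and the node
of $t^{[1]}$ contained in $\rho$, gives the rest of (a). By
Fact~\ref{basic}(3), $\rho\restriction\alpha(s')$ is contained in a node of
$s'-O$. Hence $\rho\cap O\subseteq\rt(s)$, which is (b).
\end{proof}

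\begin{claim}[Continuous reading of names]\label{read}
Let $D\subseteq Q$ be dense open, $p\in Q$ and $n<\omega$. Then there are
$q\geq_np$ and a level of $q$ such that $\cone{q}{\rho}\in D$ for every $\rho$
on that level.
\end{claim}

\begin{proof}
Choose $\ell\geq n$ such that all nodes of $p$ from level $\ell$ on have norm
$\geq n$. For $\eta\in p^{[\ell]}$ let
\[
R_\eta=\{r\in D:\|r\|>n\text{ and }r\geq\cone{p}{\nu}
\text{ for some }\nu\in\suc_p(\eta)\}.
\]
Claim~\ref{one}, for $s=\cone{p}{\eta}$, says that the roots of the members of
$R_\eta$ form an $n$-large set over $\eta$. By Claim~\ref{compact} the same is
true of a finite set $F_\eta\subseteq R_\eta$. Let $\alpha$ be the largest of
the finitely many $\alpha(r)$, $r\in\bigcup_\eta F_\eta$. By Lemma~\ref{fill},
replace each $r\in F_\eta$ by some $r'\geq_{n+1}r$ with $\alpha(r')=\alpha$.
Then $r'$ has the same root as $r$ and still lies in $R_\eta$. Now
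Claim~\ref{glue} gives $q$, and the level $\ell+1$ is as required.
\end{proof}

\begin{conclusion}\label{proper}
$Q$ satisfies Axiom~A, is proper, and is $\omega^\omega$-bounding.
\end{conclusion}

\begin{proof}
These are the usual consequences. Given a maximal antichain $A$, apply
Claim~\ref{read} to the set of conditions above a member of $A$. By
Fact~\ref{basic}(2), the resulting $q\geq_np$ is compatible with only finitely
many members of $A$. Together with Lemma~\ref{fusion} this is Axiom~A
\cite{Ba}, in its strong form with ``finitely'' for ``countably''.

Let $N\prec(H(\chi),\in)$ be countable, with $\chi$ large and $T,Q,p\in N$,
and let $A_k$, $k<\omega$, list the maximal antichains in $N$. Starting from
$p_0=p$, choose $p_{k+1}\geq_kp_k$ in $N$ compatible with only finitely many
members of $A_k$. These members lie in $N$, so the fusion is $(N,Q)$-generic.
If $N$ contains a name for a function in $\omega^\omega$, then the fusion
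leaves finitely many possibilities for each value, and so forces a bound from
the ground model.
\end{proof}

It remains to supply bigness and halving. As in \cite{MS}, we attach a natural
number to each creature.

\begin{definition}\label{plus}
For a creature $\cc$ and a \emph{counter} $k<\omega$, let $\nor^+(\cc,k)$ be
the largest $d\geq1$ with $\nor(\cc)\geq2^{k+d}$, and $0$ if there is no such
$d$.

A condition in $Q^+$ is a pair $(p,h)$, where $p\in Q$, the function
$h\colon p\to\omega$ is non-decreasing along branches, and for each $n$ almost
all $\eta\in p$ satisfy $\nor^+(\cc_{p,\eta},h(\eta))\geq n$. We let
$(p,h)\leq(q,g)$ iff $p\leq q$ and $h(\eta)\leq g(\rho)$ whenever
$\rho\in q^{[m]}$ extends $\eta\in p^{[m]}$. The orders $\leq_n$ are defined
as in \ref{leqn}, using $\nor^+$ and requiring in both clauses that the
counters agree as well.
\end{definition}

\begin{claim}\label{half}
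Let $\cc=(\eta,S)$ and $d=\nor^+(\cc,k)$.
\begin{enumerate}
\item {\rm(Bigness)} If $d\geq2$ and $S=S_0\cup S_1$, then
$\nor^+((\eta,S_e),k)\geq d-1$ for some $e<2$.
\item {\rm(Halving)} Let $k^*=k+\lfloor d/2\rfloor$. Then
$\nor^+(\cc,k^*)\geq d/2$. If $\cc'$ is a creature, $k'\geq k^*$ and
$\nor^+(\cc',k')>0$, then $\nor^+(\cc',k)\geq d/2$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) If neither $S_e$ is $2^{k+d-1}$-large, then the union of two witnessing
obstacles shows that $S$ is not $2^{k+d}$-large.

(2) We have $\nor^+(\cc,k^*)=\lceil d/2\rceil$ and
$\nor(\cc')\geq2^{k'+1}\geq2^{k+\lfloor d/2\rfloor+1}$.
\end{proof}

On the scale $\log_2(1+\nor^+)$, which yields the same forcing, each of these
losses is at most $1$.

\begin{claim}\label{transfer}
Conclusion~\ref{special}, Claim~\ref{read} and Conclusion~\ref{proper} hold
for $Q^+$.
\end{claim}

\begin{proof}
We repeat the proofs, letting every node keep its counter when we take cones,
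thin out, add a pair $(\alpha,i)$, or glue. It suffices to treat $n\geq1$. Put
$n_\eta=2^{h(\eta)+n}$, so that $\eta$ has $\nor^+\geq n$ iff its successors
form an $n_\eta$-large set. From Claim~\ref{glue} on, the norms of nodes and
$\|\cdot\|$ refer to $\nor^+$. The following points are all that changes.

Cones are stronger conditions because counters do not decrease along branches.
Otherwise Fact~\ref{basic} and Lemma~\ref{fusion} are proved as before.

Claim~\ref{thin} is used as it stands, with $\nor$. Since $\nor$ drops by at
most a constant, $\nor^+$ still tends to infinity. Removing a $1$-obstacle
lowers $\nor^+$ by at most $1$.

In Claim~\ref{glue}, assume $n_\eta$-largeness in (b), and take
$|I_r|=n_\eta+1$ for $r\in F_\eta$. By (a) all counters in such an $r$ are at
least $h(\eta)$, so the counters of $q$ do not decrease along branches.
Lemma~\ref{fill} and Conclusion~\ref{special} follow as before.

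In Claim~\ref{one}, let $O$ be an $n_\eta$-obstacle, where $\eta=\rt(s)$. Every
node of $s'$ has $\nor^+\geq n$ and counter $\geq h(\eta)$, hence
$\nor\geq n_\eta$. So Claim~\ref{thin} applies to $s'$ and $O$. In
Claim~\ref{read}, apply compactness with $n_\eta$ in place of $n$. The proof
of Conclusion~\ref{proper} is unchanged.
\end{proof}

Taking for $D$ in Claim~\ref{read} the set of conditions that decide a given
name, we have proved:

\begin{theorem}\label{main}
For every Aronszajn tree $T$, the tree creature forcings $Q$ and $Q^+$
specialize $T$, satisfy Axiom~A, and are proper and $\omega^\omega$-bounding.
In both, for every condition $p$, every $n<\omega$ and every name $\dot\tau$
for an ordinal, there are $q\geq_np$ and $\ell<\omega$ such that
$\cone{q}{\eta}$ decides $\dot\tau$ for each $\eta\in q^{[\ell]}$. The
creatures of $Q^+$ have bigness and halving. \qed
\end{theorem}

\end{document}
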